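\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{subsct}[theorem]{}
\numberwithin{equation}{theorem}

\renewcommand{\P}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\sch}{\mathsf s}
\newcommand{\pow}{\mathsf p}
\newcommand{\fall}[2]{#1^{\underline{#2}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\Res}{Res}

\begin{document}
\title{Existence of secant planes to algebraic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cayley, Castelnuovo and Macdonald found formulas for the number of $e$--secant $(e-f-1)$--planes to a curve in $\P^r$. The formulas are alternating sums, and they leave open whether such planes exist when the count of parameters predicts them. We prove that they do, for all $e$ and $f$, on every nondegenerate curve of degree at least $32r^3$ in $\P^r$, $r\geq 3$. The main case is the classical one, in which finitely many planes are expected. For curves with general moduli we decide the question in every degree.
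\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

\begin{subsct}\label{goal}
\emph{Goal.}
Let $\ell$ be a linear series of degree $d$ and dimension $r$ on a smooth projective curve $C$ of genus $g$. The effective divisors of degree $e$ that impose at most $e-f$ conditions on $\ell$ form a determinantal locus $V_e^{e-f}(\ell)$, of expected dimension
\[
e-f(r+1-e+f).
\]
When $\ell$ is very ample, they correspond to the $e$--secant $(e-f-1)$--planes of $C\subseteq\P^r$. The existence problem for secant planes asks whether $V_e^{e-f}(\ell)$ is non--empty when its expected dimension is non--negative; see \cite[Ch.~VIII, \S4]{ACGH}, \cite{CM} and \cite{U1}.

For $r=2$ the answer is no in every degree, since a smooth plane curve has no double point. We show that this is peculiar to the plane: for each $r\geq3$ the answer is yes outside a bounded range of degrees, with no hypothesis on $C$ or $\ell$. For instance, every nondegenerate curve of large degree in $\P^6$ has a $4$--secant $2$--plane, a $6$--secant $3$--plane and a $10$--secant $4$--plane, although only finitely many of each kind are expected.
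\end{subsct}

\begin{subsct}\label{history}
\emph{Some history.}
Cayley counted the quadrisecant lines of a space curve, and Castelnuovo the $(2r-2)$--secant $(r-2)$--planes of a curve in $\P^r$. The general formula is due to Macdonald \cite{M1}. If it gives a non--zero number, then secant planes exist. This can be checked directly when $g-d+r\leq1$; see \cite[p.~356]{ACGH}. In general the terms of the formula have opposite signs, and they may cancel. Indeed, for every $r\geq3$, Eisenbud, Lange, Martens and Schreyer \cite{ELMS} constructed curves of degree $4r-3$ in $\P^r$ with no $(2r-2)$--secant $(r-2)$--plane. They also analyzed the vanishing of Castelnuovo's number for $r\leq9$, in their study of the Clifford dimension.

For arbitrary curves, the closest earlier results are those of Coppens and Martens \cite{CM}. They proved that $V_e^{e-f}(\ell)$ is non--empty if $d\geq 2e-1$ and the expected dimension is at least $r-e+f$. They also proved that a linearly normal curve of degree at least $4r-7$ has a $(2r-3)$--secant $(r-2)$--plane. Neither result reaches expected dimension zero, which is the case the classical formulas are about.

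For curves with general moduli, Farkas \cite{F} determined the dimensions of the secant loci, and proved under additional numerical hypotheses that some series has the prescribed secant planes. Ungureanu \cite{U2} proved non--emptiness on such curves under a lower bound on the expected dimension. Cotterill, He and Zhang \cite{CHZ} studied Macdonald's numbers and their positivity by degeneration.
\end{subsct}

\begin{subsct}
\emph{The general approach.}
We treat curves of low and high genus separately.

In low genus we prove that Macdonald's number is positive. Up to a positive factor, it is the eigenvalue of a central element of the group algebra of a symmetric group. This gives a three--term recursion along Young diagrams, and we bound the ratios of consecutive terms by induction. That way of using a recursion is borrowed from Heilmann and Lieb \cite{HL}, and our bounds are chain sequences in the sense of Wall \cite{W}.

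The argument works slightly beyond $g=d^2/4r$. The small gain is what we need, because a curve of large degree and still larger genus lies on a surface of degree somewhat less than $2r$. Such a surface is covered by rational curves of low degree, and their linear spans give the secant planes.
\end{subsct}

\begin{subsct}
\emph{Results.}
Assume that $0<f<e$, that $e-f\leq r-1$, and that the expected dimension of $V_e^{e-f}(\ell)$ is non--negative. (If $e-f\geq r$ and $e\leq d$, any $e$ points of a member of $\ell$ will do.) Our main result is Theorem~\ref{main}:
\[
\text{\emph{If $r\geq3$ and $d\geq32r^3$, then $V_e^{e-f}(\ell)\neq\emptyset$.}}
\]
In particular, the smooth nondegenerate curves in $\P^r$ that lack an expected secant plane form a bounded family.

In lower degree we have two criteria, also valid on every curve. The locus is non--empty if $d>3r$ and $(d-3r)^2\geq4rg$, by Corollary~\ref{lowgenus}. It is non--empty if the Brill--Noether number $\rho(g,r-e+f,d-e)$ is non--negative, by Theorem~\ref{integral}. On a general curve the latter condition is also necessary, so there the problem is solved for every series; see Corollary~\ref{general}.

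We do not classify the exceptional curves of degree less than $32r^3$, and we do not claim that this bound is sharp; see Remark~\ref{sharp}.
\end{subsct}

\begin{subsct}
\emph{An overview.}
Section~2 recalls Macdonald's formula. Section~3 contains the recursion and Section~4 the inequalities that control it; they are combined in Section~5. Section~6 writes Macdonald's number as the integral of a non--negative function, and is not needed for the main theorem. Section~7 collects two lemmas on surfaces. The main theorem is proved in Section~8, and Section~9 contains complements.
\end{subsct}

\begin{subsct}
\emph{Notation.}
We work over $\C$. The curve $C$ is smooth, connected and projective. A linear series $\ell=(L,V)$ of degree $d$ and dimension $r$ consists of a line bundle $L$ of degree $d$ and a subspace $V\subseteq H^0(L)$ of dimension $r+1$. It may be incomplete and may have base points. For an effective divisor $D$ put $V(-D):=V\cap H^0(L(-D))$. Put $\rho(g,r,d):=g-(r+1)(g-d+r)$.

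Partitions are identified with Young diagrams. The box in row $i$ and column $j$ has \emph{content} $j-i$. We write $\nu\nearrow\mu$ if $\nu$ is obtained from $\mu$ by removing one box. We write $\mu'$ for the transpose of $\mu$, and $\dim\mu$ and $\dim\mu/\nu$ for the numbers of standard tableaux. The Schur functions and power sums in variables $u_1,u_2,\dots$ are $\sch_\mu$ and $\pow_k$, and $[\sch_\mu]\Phi$ is the coefficient of $\sch_\mu$ in a symmetric power series $\Phi$. Our reference for symmetric functions is \cite[Ch.~I]{M2}. Finally, $\fall{g}{k}:=g(g-1)\cdots(g-k+1)$.
\end{subsct}

\section{Secant planes and Macdonald numbers}

\begin{subsct}\label{setup}
\emph{Set--up.}
Let $\ell=(L,V)$ be a linear series of degree $d$ and dimension $r$ on a curve $C$ of genus $g$. Let $0<f<e$ be integers, and put
\[
s:=e-f,\qquad c:=r+1-s,\qquad h:=g-d+r.
\]
With $C_e$ the $e$--th symmetric product of $C$, we have
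\[
V_e^{e-f}(\ell)=\{D\in C_e\,|\,\dim V(-D)\geq c\}.
\]
Assume that $c\geq2$ and that the expected dimension $e-cf$ is non--negative. Since $e-cf=r-(f+1)(c-1)=s-f(c-1)$, we have
\begin{equation}\label{basic}
r\geq(f+1)(c-1),\qquad cf\leq e\leq 2s\leq 2r-2,\qquad r\leq 2s.
\end{equation}

We say that $\ell$ has \emph{property} $P(c,f)$ if there is an effective divisor $D$ with
\[
\deg D\geq r+1-c+f\quad\text{and}\quad\dim V(-D)\geq c.
\]
Passing to a subdivisor, we see that this is equivalent to $V_e^{e-f}(\ell)\neq\emptyset$.
\end{subsct}

\begin{definition}\label{number}
Let $c,f\geq1$, $g\geq0$ and $h$ be integers. Let $\lambda$ be the rectangle with $c$ rows and $f$ columns. The \emph{Macdonald number} is
\[
N_{c,f}(g,h):=[\sch_\lambda]\ (1+\pow_1)^g\prod_i(1+u_i)^{-h}.
\]
It does not change if we use only the variables $u_1,\dots,u_c$.
\end{definition}

The next statement is a form of Macdonald's formula; see \cite[Ch.~VIII, \S4]{ACGH}. We repeat the computation in our notation.

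\begin{proposition}\label{macdonald}
In the set--up of {\rm\ref{setup}}, if $N_{c,f}(g,h)\neq0$ then $V_e^{e-f}(\ell)\neq\emptyset$.
\end{proposition}

\begin{proof}
Let $E$ be the bundle on $C_e$ with fiber $H^0(L|_D)$ at $D$. Let $x$ be the class of $p+C_{e-1}$, for $p\in C$, and let $\theta$ be the pull--back of the theta class. By \cite[Ch.~VIII, \S2]{ACGH} and Poincar\'e's formula,
\[
c_t(E)=(1-xt)^{e-d+g-1}\exp\Big(\frac{\theta t}{1-xt}\Big)
\quad\text{and}\quad x^{e-k}\theta^k=\fall{g}{k}.
\]
Here $e-d+g-1=h+f-c$. The locus $V_e^{e-f}(\ell)$ is where $V\otimes\mathcal O\to E$ has rank at most $e-f$. If it is empty, then by Porteous' formula the class $\eta:=\det(c_{f+j-i}(E))_{1\leq i,j\leq c}$ vanishes.

Let $\Delta(t):=\prod_{i<j}(t_i-t_j)$. For a symmetric series $\Phi$ in $t_1,\dots,t_c$, the coefficient $[\sch_\lambda]\Phi$ is that of $\prod t_i^{f+c-i}$ in $\Delta\Phi$. Hence $\eta=[\sch_\lambda]\prod c_{t_i}(E)$. Also, by antisymmetry,
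\[
[\sch_\lambda]\Phi=\frac{(-1)^{c(c-1)/2}}{c!}\Res\ \Delta(t)^2\,\Phi(t)\prod_i t_i^{-f-c}\,dt_i .
\]
Substitute $t_i=u_i/(1+xu_i)$. The total exponent of $1+xu_i$ in the integrand for $\eta$ is
\[
-2(c-1)-(h+f-c)+(f+c)-2=-h.
\]
So $\eta=[\sch_\lambda]\exp(\theta\pow_1)\prod(1+xu_i)^{-h}$. Multiplying by $x^{e-cf}$ and taking degrees replaces $\theta^k/k!$ by $\binom gk$ and $x$ by $1$. Thus $x^{e-cf}\eta=N_{c,f}(g,h)$.
\end{proof}

\section{A recursion}

\begin{subsct}\label{normalized}
\emph{Normalized coefficients.}
Fix an integer $h$. For an integer $\gamma\geq0$ and a partition $\mu$ of $n$, put
\[
Z_\gamma(\mu):=\frac{n!}{\dim\mu}\,[\sch_\mu]\ (1+\pow_1)^\gamma\prod_i(1+u_i)^{-h}.
\]
Then $Z_\gamma(\emptyset)=1$, and $Z_g(\lambda)$ is a positive multiple of $N_{c,f}(g,h)$. If $\nu\nearrow\mu$, let $\xi(\mu,\nu)$ be the content of the box $\mu/\nu$, and put
\[
b(\mu,\nu):=n-1-\xi(\mu,\nu)\geq0.
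\]
\end{subsct}

\begin{lemma}\label{recursion}
Let $\mu$ be a partition of $n\geq1$. The following two statements hold.
\begin{enumerate}
\item For every $\gamma\geq1$,
\begin{equation}\label{rec1}
Z_\gamma(\mu)=Z_{\gamma-1}(\mu)+n\sum_{\nu\nearrow\mu}\frac{\dim\nu}{\dim\mu}\,Z_{\gamma-1}(\nu).
\end{equation}
\item Fix $\nu\nearrow\mu$. There are real numbers $w_\tau\geq0$, indexed by the $\tau\nearrow\nu$ and with sum $b(\mu,\nu)$, such that $w_\tau=0$ whenever the two boxes of $\mu/\tau$ lie in one row, and
\begin{equation}\label{rec2}
Z_\gamma(\mu)=\big(\gamma-h-\xi(\mu,\nu)\big)Z_\gamma(\nu)-\gamma\sum_{\tau\nearrow\nu}w_\tau Z_{\gamma-1}(\tau)
\end{equation}
for every $\gamma\geq0$. For $\gamma=0$ the last term is omitted.
\end{enumerate}
\end{lemma}

\begin{proof}
There are three steps.

\emph{Step 1: Central elements.} For $A\subseteq\{1,\dots,n\}$ let $\mathfrak S_A$ be the group of permutations of $A$. Define central elements of $\C[\mathfrak S_A]$ by
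\[
T(A):=(-1)^{|A|}\sum_{\sigma\in\mathfrak S_A}h^{\cyc(\sigma)}\sigma,
\qquad
z_\gamma(A):=\sum_{B\subseteq A}\fall{\gamma}{|B|}\,T(A-B),
\]
where $\cyc(\sigma)$ is the number of orbits of $\sigma$ on $A$. Let $\pow_\sigma$ be the product of power sums given by the cycle type of $\sigma$. The exponential formula gives
\[
\sum_{m\geq0}\frac{(-1)^m}{m!}\sum_{\sigma\in\mathfrak S_m}h^{\cyc(\sigma)}\pow_\sigma
=\exp\Big(h\sum_{k\geq1}\frac{(-1)^k\pow_k}{k}\Big)=\prod_i(1+u_i)^{-h}.
\]
So the linear map $\sigma\mapsto\pow_\sigma$ on $\C[\mathfrak S_A]$ sends $z_\gamma(A)$ to $|A|!$ times the part of degree $|A|$ of $(1+\pow_1)^\gamma\prod(1+u_i)^{-h}$. By Frobenius' character formula, $z_\gamma(A)$ acts as the scalar $Z_\gamma(\zeta)$ on the irreducible representation $U_\zeta$, for each partition $\zeta$ of $|A|$.

\emph{Step 2: Two identities.} Since $\fall{\gamma}{k}=\fall{(\gamma-1)}{k}+k\fall{(\gamma-1)}{k-1}$, we have
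\begin{equation}\label{id1}
z_\gamma(A)=z_{\gamma-1}(A)+\sum_{j\in A}z_{\gamma-1}(A-j).
\end{equation}
Taking $A=\{1,\dots,n\}$ and the trace on $U_\mu$, we get \eqref{rec1}.

Now let $A:=\{1,\dots,n-1\}$ and $J:=\sum_{j\in A}(j\,n)$. For $B\subseteq A$, Jucys' identity \cite{J} reads
\[
T(B\cup\{n\})=-\Big(h+\sum_{j\in B}(j\,n)\Big)T(B).
\]
It expresses that $n$ is either fixed or inserted in a cycle. Split the sum defining $z_\gamma(A\cup\{n\})$ according to whether the subset contains $n$. Using $\fall{\gamma}{k}=\gamma\,\fall{(\gamma-1)}{k-1}$, we obtain
\[
z_\gamma(A\cup\{n\})=\gamma z_{\gamma-1}(A)-(h+J)z_\gamma(A)+\gamma\sum_{j\in A}(j\,n)\,z_{\gamma-1}(A-j).
\]
Eliminating $z_{\gamma-1}(A)$ by means of \eqref{id1} gives
\begin{equation}\label{id2}
z_\gamma(A\cup\{n\})=(\gamma-h-J)z_\gamma(A)-\gamma\sum_{j\in A}\big(1-(j\,n)\big)z_{\gamma-1}(A-j).
\end{equation}

\emph{Step 3: Traces.} If $n=1$, then \eqref{id2} is \eqref{rec2}. Assume $n\geq2$, and let $\sigma$ be the transposition of $n-1$ and $n$. Give $U_\mu$ an invariant Hermitian product. Let $\pi$ be the orthogonal projection onto its $\mathfrak S_{n-1}$--summand $U_\nu$. Write $\pi=\sum_{\tau\nearrow\nu}\pi_\tau$, where $\pi_\tau$ is the orthogonal projection onto the $\mathfrak S_{n-2}$--summand $U_\tau\subseteq U_\nu$. We use two standard facts from \cite{OV}: the element $J$ acts on $U_\nu$ as $\xi(\mu,\nu)$, and $\sigma$ acts trivially on $U_\tau$ if $\mu/\tau$ lies in one row. Put
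\[
w_\tau:=\frac{n-1}{\dim\nu}\tr\big((1-\sigma)\pi_\tau\big).
\]
Since $1-\sigma$ is positive semidefinite, $w_\tau\geq0$. Also $w_\tau=0$ if $\mu/\tau$ lies in one row. Since $\pi$ commutes with $\mathfrak S_{n-1}$,
\[
\sum_\tau w_\tau=\frac{\tr\big((n-1-J)\pi\big)}{\dim\nu}=b(\mu,\nu).
\]
Multiply \eqref{id2} by $\pi$, take the trace on $U_\mu$ and divide by $\dim\nu$. The $n-1$ terms of the last sum are conjugate under $\mathfrak S_{n-1}$, so each contributes as much as the term $j=n-1$. The result is \eqref{rec2}.
\end{proof}

\section{A numerical lemma}

\begin{definition}\label{kappa}
For integers $c\geq2$ and $f\geq1$, put $r_0:=(f+1)(c-1)$ and
\[
\kappa=\kappa(c,f):=
\begin{cases}
4r_0^2/(r_0+6)&\text{if $f=1$,}\\
4r_0(r_0-1)/(r_0+2)&\text{if $f\geq2$.}
\end{cases}
\]
In both cases $\kappa<4r_0$.
\end{definition}

\begin{lemma}\label{numerical}
Let $\lambda$ be the rectangle with $c\geq2$ rows and $f\geq1$ columns. To each pair $\nu\nearrow\mu$ with $\mu\subseteq\lambda$ one can assign real numbers $\alpha(\mu,\nu)\geq0$ and $\alpha^+(\mu,\nu)>0$ satisfying the following two conditions.
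\begin{enumerate}
\item $b(\mu,\nu)\leq\kappa\,\big(1-\alpha(\mu,\nu)\big)\,\alpha^+(\mu,\nu)$.
\item If $\tau\nearrow\nu$ and $\mu/\tau$ does not lie in one row, then $\alpha(\nu,\tau)\geq\alpha^+(\mu,\nu)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $r$ for $r_0$ in this proof.

\emph{Case 1: $f=1$.} Here $r=2c-2$. If $m:=c-|\mu|$, then $b(\mu,\nu)=2|\mu|-2=r-2m$. Put
\[
a_m:=\frac{m(r+6)}{2(m+1)r},\qquad \alpha(\mu,\nu):=a_m,\qquad\alpha^+(\mu,\nu):=a_{m+1}.
\]
Condition~2 holds with equality. Condition~1 holds because
\[
\kappa(1-a_m)a_{m+1}=r-\frac{6m}{m+2}\geq r-2m.
\]

\emph{Case 2: $f\geq2$.} For integers $m\geq0$ put
\[
a_m:=\frac{m(r+2)}{(2m+1)r},\qquad a'_m:=\frac{(2m+1)(r+2)}{4(m+1)(r-1)}.
\]
Then $a'_m\geq a_m$, since $(2m+1)^2r\geq4m(m+1)(r-1)$. Multiplying out, we find
\begin{align}
\kappa(1-a_m)a'_m&=r-\frac{2m}{m+1}\geq r-m,\label{chain1}\\
\kappa(1-a'_m)a_{m+1}&=r-\frac{8m+6}{2m+3}\geq r-m-2.\label{chain2}
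\end{align}

Given $\nu\nearrow\mu$, let $m$ be the number of boxes of $\lambda/\mu$ in the first $c-1$ rows. Then $|\mu|=cf-m-(f-\mu_c)$. Say the box $\mu/\nu$ lies in row $i$ and column $j$. Since $r=cf-f+c-1$,
\[
b(\mu,\nu)=r-m-(c-i)-(j-\mu_c).
\]

If $i=c$, then $j=\mu_c$ and $b(\mu,\nu)=r-m$. Put $\alpha(\mu,\nu):=a_m$ and $\alpha^+(\mu,\nu):=a'_m$. If $i<c$, then $\mu_c<j$ and $b(\mu,\nu)\leq r-m-2$. Put $\alpha(\mu,\nu):=a'_m$ and $\alpha^+(\mu,\nu):=a_{m+1}$. Condition~1 follows from \eqref{chain1} and \eqref{chain2}.

Let $\tau$ be as in Condition~2. If $i=c$, then $\nu$ has the same number $m$ as $\mu$, and the box $\nu/\tau$ is not in row $c$. So $\alpha(\nu,\tau)=a'_m$. If $i<c$, then the number attached to $\nu$ is $m+1$, so $\alpha(\nu,\tau)$ is $a_{m+1}$ or $a'_{m+1}$. Condition~2 holds in both cases.
\end{proof}

\section{Positivity, I}

\begin{theorem}\label{positive}
Let $c\geq2$, $f\geq1$, $g\geq0$ and $h$ be integers, and put $Q:=g-h-cf$. If $Q>0$ and $Q^2>\kappa(c,f)\,g$, then $N_{c,f}(g,h)>0$.
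\end{theorem}

\begin{proof}
Call a pair $(\gamma,\mu)$ \emph{admissible} if $\mu\subseteq\lambda$, $0\leq\gamma\leq g$ and $g-\gamma\leq cf-|\mu|$. We prove by induction on $|\mu|$ that every admissible pair satisfies
\begin{equation}\label{claim}
Z_\gamma(\mu)>0\quad\text{and}\quad Z_\gamma(\mu)\geq\alpha(\mu,\nu)\,Q\,Z_\gamma(\nu)\ \text{ for all }\nu\nearrow\mu,
\end{equation}
with $\alpha$ as in Lemma~\ref{numerical}. The theorem is the case of the pair $(g,\lambda)$.

The case $\mu=\emptyset$ is clear. Otherwise fix $\nu\nearrow\mu$, and write $\xi,b,\alpha,\alpha^+$ for the numbers attached to $(\mu,\nu)$. By induction, $Z_\gamma(\nu)>0$. Since $\xi<|\mu|$, admissibility gives $\gamma-h-\xi\geq Q$.

Suppose $\gamma\geq1$, and let $\tau\nearrow\nu$ be such that $w_\tau>0$. The pairs $(\gamma-1,\zeta)$ with $\zeta\subseteq\tau$ are admissible. So $Z_{\gamma-1}(\tau)\leq Z_\gamma(\tau)$ by \eqref{rec1} and induction; if $\tau=\emptyset$ both sides are $1$. Moreover $\mu/\tau$ does not lie in one row, so $\alpha(\nu,\tau)\geq\alpha^+$. By induction again,
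\[
Z_{\gamma-1}(\tau)\leq Z_\gamma(\tau)\leq\frac{Z_\gamma(\nu)}{\alpha^+Q}.
\]
Substituting in \eqref{rec2}, we get
\[
Z_\gamma(\mu)\geq\Big(1-\frac{gb}{\alpha^+Q^2}\Big)\,Q\,Z_\gamma(\nu),
\]
which holds for $\gamma=0$ too. Finally,
\[
\frac{gb}{\alpha^+Q^2}\leq\frac{b}{\kappa\alpha^+}\leq1-\alpha\leq1,
\]
and the first inequality is strict unless $b=0$. So the factor in parentheses is positive and at least $\alpha$. This proves \eqref{claim}.
\end{proof}

\begin{corollary}\label{lowgenus}
In the set--up of {\rm\ref{setup}}, assume $d>3r$. If $(d-3r)^2\geq\kappa(c,f)\,g$, and in particular if $(d-3r)^2\geq4rg$, then $V_e^{e-f}(\ell)\neq\emptyset$.
\end{corollary}

\begin{proof}
By \eqref{basic} we have $Q=d-r-cf>d-3r$ and $\kappa(c,f)<4r$. Apply Theorem~\ref{positive} and Proposition~\ref{macdonald}.
\end{proof}

\section{Positivity, II}

\begin{theorem}\label{integral}
In the set--up of {\rm\ref{setup}}, assume that
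\[
\rho(g,c-1,d-e)=g-c(h+f)\geq0.
\]
Then $N_{c,f}(g,h)>0$, and hence $V_e^{e-f}(\ell)\neq\emptyset$. More precisely, if $h\geq1$ and $M:=g-cf+1$, then
\begin{equation}\label{formula}
N_{c,f}(g,h)=\binom{g}{cf}\dim\lambda\int\det(I-\Omega\Omega^*)^f\,d\omega.
\end{equation}
Here $d\omega$ is the invariant probability measure on the unit sphere of $\C^M$, and $\Omega$ is the $c\times h$ matrix formed by the first $ch$ coordinates of $\omega$.
\end{theorem}

\begin{proof}
Suppose first that $h\leq0$. Put $a:=\min(f,-h)$ and $k:=c(f-a)$. Then $k\leq g$. The series in Definition~\ref{number} is a sum of products of elementary symmetric functions $\mathsf e_i$ with non--negative coefficients, and $\mathsf e_1^k\mathsf e_c^a$ occurs in it. By Pieri's rule, $N_{c,f}(g,h)>0$.

Suppose now that $h\geq1$. By Cauchy's identity and Pieri's rule,
\begin{equation}\label{alternating}
N_{c,f}(g,h)=\sum_{\nu\subseteq\lambda}(-1)^{|\nu|}\sch_\nu(1^h)\binom{g}{cf-|\nu|}\dim\lambda/\nu.
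\end{equation}
Let $(y)_\nu$ be the product of the numbers $y+\xi$, where $\xi$ runs over the contents of the boxes of $\nu$. The hook--content formula says that $\sch_\nu(1^y)=(y)_\nu\dim\nu/|\nu|!$. Let $\bar\nu$ be the diagram $\lambda/\nu$ rotated by a half turn. Then
\[
\dim\lambda/\nu=\dim\bar\nu,\qquad \sch_{\bar\nu}(1^c)=\sch_\nu(1^c),\qquad (c)_\lambda=(c)_{\bar\nu}\,(f)_{\nu'}.
\]
As $\sch_\lambda(1^c)=1$, it follows that
\[
\frac{\dim\lambda/\nu}{(cf-|\nu|)!}=\frac{\dim\lambda}{(cf)!}\,\sch_\nu(1^c)\,(f)_{\nu'}.
\]
Put $M_j:=M(M+1)\cdots(M+j-1)$, so that $\fall{g}{cf-j}=\fall{g}{cf}/M_j$. Since $\sch_\nu(1^h)(f)_{\nu'}=(h)_\nu\,\sch_{\nu'}(1^f)$, Equation~\eqref{alternating} becomes
\begin{equation}\label{moments}
N_{c,f}(g,h)=\binom g{cf}\dim\lambda\sum_{\nu\subseteq\lambda}(-1)^{|\nu|}\sch_{\nu'}(1^f)\,\frac{(h)_\nu\,\sch_\nu(1^c)}{M_{|\nu|}}.
\end{equation}

If $G$ is a $c\times h$ matrix of independent standard complex Gaussians, then $\sch_\nu$ evaluated at the eigenvalues of $GG^*$ has mean $(h)_\nu\,\sch_\nu(1^c)$; see \cite{HSS}. By hypothesis $M>ch$, so we may take the entries of $G$ to be the first coordinates of a standard Gaussian vector $z\in\C^M$. The norm $|z|$ is independent of $\omega=z/|z|$, and $|z|^{2j}$ has mean $M_j$. So the last fraction in \eqref{moments} is the mean of $\sch_\nu(\Omega\Omega^*)$. The dual Cauchy identity now gives \eqref{formula}.

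The matrix $\Omega\Omega^*$ is positive semidefinite. Since $M>ch$, its trace is less than $1$ almost everywhere. Thus the integral is positive.
\end{proof}

\begin{corollary}\label{general}
In the set--up of {\rm\ref{setup}}, assume that $C$ has general moduli. Then $V_e^{e-f}(\ell)\neq\emptyset$ if and only if $\rho(g,r-e+f,d-e)\geq0$.
\end{corollary}

\begin{proof}
A divisor in $V_e^{e-f}(\ell)$ yields a series of degree $d-e$ and dimension $c-1=r-e+f$. So the condition is necessary by the Brill--Noether theorem \cite[Ch.~V]{ACGH}. It is sufficient by Theorem~\ref{integral}.
\end{proof}

\section{Surfaces of small degree}

\begin{subsct}\label{halphen}
\emph{Halphen's bound.}
Let $\Gamma\subseteq\P^3$ be an integral curve of degree $d>n(n+1)$ that lies on no surface of degree at most $n$. Then its genus is at most
\[
G(d,n):=\frac{d^2}{2(n+1)}+\frac{(n-3)d}{2}+1.
\]
This is Halphen's theorem, proved by Gruson and Peskine \cite{GP} and by Harris \cite{H1}. We use it for the geometric genus. Sharp analogues in $\P^r$, for much larger degree, are in \cite{H2} and \cite{CCD}. The following cruder statement suffices for us.
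\end{subsct}

\begin{lemma}\label{lift}
Let $r\geq3$ and $n\geq2$. Let $\Gamma\subseteq\P^r$ be a nondegenerate integral curve of degree $d>n^3$ and geometric genus greater than $G(d,n)$. Then $\Gamma$ lies on an integral surface of degree at most $n$.
\end{lemma}

\begin{proof}
For $r=3$ apply \ref{halphen}. Let $r\geq4$ and argue by induction. Projection from a general point $q$ maps $\Gamma$ birationally onto a curve of degree $d$, which lies on an integral surface $S_q\subseteq\P^{r-1}$ of degree at most $n$. Let $T_q\supseteq\Gamma$ be the cone over $S_q$ with vertex $q$.

For a general $q'$ we have $q'\notin T_q$, so $T_{q'}\neq T_q$. Let $S$ be a component of $T_q\cap T_{q'}$ containing $\Gamma$. It has dimension at most $2$, and degree at most $n^2$ by B\'ezout's inequality. Since $d>n^2$, it is a surface.

Let $q''$ be a third general point. If $S\not\subseteq T_{q''}$, then $\Gamma$ is a component of $S\cap T_{q''}$, which contradicts $d>n^3$. So projection from $q''$ maps $S$ onto $S_{q''}$. As $r\geq4$ and $q''$ is general, this projection preserves the degree of $S$. Thus $\deg S\leq n$.
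\end{proof}

The proof of the next lemma follows the classical method of Noether and Castelnuovo, which compares a linear system with the canonical class on a minimal model. For the facts on ruled surfaces, see \cite{B}.

\begin{lemma}\label{ruling}
Let $r$ and $s$ be integers with $2\leq s<r\leq2s$. Let $S\subseteq\P^r$ be a nondegenerate integral surface of degree
\[
n<\frac{2rs}{s+2}.
\]
Then there are a smooth projective surface $X$, a birational morphism $X\to S$, and a morphism $X\to Y$ onto a smooth curve of genus at most $r$, whose general fiber is a smooth rational curve of degree at most $s-1$ with respect to $\mathcal O_S(1)$.
\end{lemma}

\begin{proof}
Since $s\leq r-1$ and $r\geq3$, we have
\begin{equation}\label{small}
\frac{2rs}{s+2}\leq 2r-4+\frac4{r+1}\leq2r-3.
\end{equation}

\emph{Step 1: $S$ is ruled.} Let $X\to S$ be any desingularization, and $H$ the pull--back of a general hyperplane section. Then $H$ is a smooth connected curve, say of genus $\pi$. The bundle $\mathcal O_H(H)$ has degree $n<2r-2$ and at least $r$ independent sections. By Clifford's theorem it is non--special, so $\pi\leq n+1-r\leq r$. By adjunction,
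\begin{equation}\label{anti}
M:=-K_X\cdot H=n+2-2\pi\geq2r-n>0.
\end{equation}
As $H$ is nef, all plurigenera of $X$ vanish, so $X$ is birationally ruled by Enriques' theorem. After blowing up, there is a fibration $X\to Y$ with general fiber $F\cong\P^1$. The genus of $Y$ is at most $\pi$, because $H$ dominates $Y$.

Among all desingularizations $X$ and all such fibrations, choose one with $\delta:=H\cdot F>0$ minimal. We claim that
\begin{equation}\label{dichotomy}
\delta M\leq2n\quad\text{or}\quad\delta^2\leq n.
\end{equation}
This implies the lemma. Indeed, suppose $\delta\geq s$. The first alternative and \eqref{anti} give $s(2r-n)\leq2n$. The second gives $n\geq s^2\geq4s^2/(s+2)$. In both cases $n\geq2rs/(s+2)$, against the hypothesis.

\emph{Step 2: A minimal model.} We have $K_X\cdot F=-2$, and the only components of a reducible fiber that meet $K_X$ negatively are its $(-1)$--curves. So their multiplicities in the fiber add up to at least $2$, and one of them has $H$--degree at most $\delta/2$. Contract it and repeat with the push--forward of $H$, which is again nef. We reach a $\P^1$--bundle $\Sigma\to Y$ with a nef class $H_\Sigma$ such that, omitting pull--backs,
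\[
H=H_\Sigma-\sum_{i\geq1} m_iE_i,\qquad K_X=K_\Sigma+\sum_{i\geq1}E_i,\qquad 0\leq m_i\leq\delta/2.
\]
Here the $E_i$ are the total transforms of the contracted curves. The class $2H_\Sigma+\delta K_\Sigma$ is orthogonal to $F$, so it is numerically equal to $\beta F$ for some number $\beta$. Intersecting $2H+\delta K_X$ with $H$ gives
\[
2n-\delta M=\beta\delta+\sum_{i\geq1} m_i(\delta-2m_i).
\]
If $\beta\geq0$, the first alternative of \eqref{dichotomy} holds.

\emph{Step 3: The case $\beta<0$.} Now $-\delta K_\Sigma\equiv2H_\Sigma+|\beta|F$ has positive square and meets every curve positively. So $-K_\Sigma$ is ample, and $\Sigma$ is either $\P^1\times\P^1$ or the blow--up of $\P^2$ at a point. In the first case a fiber of the other ruling has degree $\delta+\beta/2<\delta$, contradicting minimality.

So there is a blow--up $\Sigma\to\P^2$. Let $E_0$ be its exceptional curve and $\Lambda$ the class of a line. Write
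\[
H=a\Lambda-\sum_{i\geq0}m_iE_i.
\]
Then $F=\Lambda-E_0$ and $\delta=a-m_0$. Intersecting $2H_\Sigma+\delta K_\Sigma$ with $E_0$ gives $2m_0-\delta=\beta<0$, that is, $a>3m_0$.

We have $m_i\leq m_0$ for every $i$. Indeed, $E_i$ lies over a point $q\in\P^2$. Let $E_j$ be the total transform of the exceptional curve of the blow--up at $q$. Then $E_j-E_i$ is effective or zero, so $m_i\leq m_j$ because $H$ is nef. The lines through $q$ give a fibration of $X$ with fibers of degree $a-m_j$, so $m_j\leq m_0$ by minimality.

Put $\sigma:=\sum_{i\geq0}m_i$. Then $M=3a-\sigma$ and $n=a^2-\sum m_i^2\geq a^2-m_0\sigma$. If $\sigma\leq a$, then $n\geq a\delta\geq\delta^2$. If $\sigma\geq a$, then
\[
2n-\delta M\geq2a^2-2m_0\sigma-(a-m_0)(3a-\sigma)=(a-3m_0)(\sigma-a)\geq0.
\]
This proves \eqref{dichotomy}.
\end{proof}

\section{The existence theorem}

\begin{theorem}\label{main}
Let $\ell$ be a linear series of dimension $r\geq3$ and degree $d\geq32r^3$ on a smooth connected projective curve. Let $0<f<e$ be integers with
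\[
e-f\leq r-1\quad\text{and}\quad e-f(r+1-e+f)\geq0.
\]
Then $V_e^{e-f}(\ell)\neq\emptyset$.
\end{theorem}

\begin{proof}
We use the notation of \ref{setup}, and prove $P(c,f)$ in five steps.

\emph{Step 1: Reduction to expected dimension zero.} Property $P(2,2)$ implies $P(2,1)$, and its expected dimension $r-3$ is non--negative. So we may assume $(c,f)\neq(2,1)$. Then $r_0=(f+1)(c-1)\geq3$.

Suppose $r>r_0$. Choose $p\in C$ and a subspace $V'\subseteq V(-p)$ of dimension $r$. The series $(L(-p),V')$ has dimension $r-1\geq r_0$ and degree $d-1\geq32(r-1)^3$. If a divisor $D$ gives $P(c,f)$ for it, then $D+p$ gives $P(c,f)$ for $\ell$. By induction we may assume
\[
r=(f+1)(c-1),\quad\text{and so}\quad s=\frac{fr}{f+1}.
\]
By \eqref{basic}, $2\leq s<r\leq2s$.

\emph{Step 2: Reduction to a birational morphism.} Let $B$ be the base divisor of $\ell$. If $\deg B\geq f$, then $B$ plus any $s$ points gives $P(c,f)$. Otherwise it suffices to treat $(L(-B),V)$. So we may assume that $\ell$ has no base points, at the cost of weakening the hypothesis to
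\begin{equation}\label{degree}
d\geq32r^3-r.
\end{equation}
Let $\Gamma\subseteq\P^r$ be the image of $C$. If $C\to\Gamma$ is not birational, the sum of $s$ general fibers has degree at least $2s\geq e$ and imposes at most $s$ conditions on $V$. So we may assume that $C\to\Gamma$ is birational.

Suppose from now on that $P(c,f)$ fails. By Corollary~\ref{lowgenus},
\begin{equation}\label{highgenus}
g>\frac{(d-3r)^2}{\kappa},\quad\text{where }\kappa=\kappa(c,f).
\end{equation}

\emph{Step 3: The constants.} Let $n$ be the largest integer less than $2rs/(s+2)$. Since $s\geq2$, and by \eqref{small}, we have $r\leq n+1\leq2r-3$. We claim that
\begin{equation}\label{margin}
\frac{8r}{5}\leq\kappa\leq2(n+1)-\frac12.
\end{equation}
The first inequality is immediate from Definition~\ref{kappa}, since $r\geq3$, and $r\geq4$ if $f=1$.

If $f=1$, then $s=r/2$, and
\[
2(n+1)-\kappa\geq\frac{4r^2}{r+4}-\frac{4r^2}{r+6}=\frac{8r^2}{(r+4)(r+6)}\geq\frac85.
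\]
If $f\geq2$, then $s\geq2r/3$, and
\[
2(n+1)\geq\frac{4r^2}{r+3}=4r-12+\frac{36}{r+3},\qquad\kappa=4r-12+\frac{24}{r+2}.
\]
For $r\leq13$ this gives $2(n+1)-\kappa\geq12r/((r+2)(r+3))\geq1/2$. For $r\geq14$, the even integer $2(n+1)$ is at least $4r-10$, while $\kappa\leq4r-21/2$. This proves \eqref{margin}.

\emph{Step 4: $\Gamma$ lies on a ruled surface.} By \eqref{margin},
\[
\frac1\kappa-\frac1{2(n+1)}\geq\frac1{8(2r-3)^2}\quad\text{and}\quad\frac{6r}\kappa\leq\frac{15}4.
\]
By \eqref{degree}, $d\geq8(2r-3)^2(r+1)$. So \eqref{highgenus} gives
\[
g-\frac{d^2}{2(n+1)}>d\Big(\frac{d}{8(2r-3)^2}-\frac{15}4\Big)\geq d\Big(r-\frac{11}4\Big)\geq\frac{(n-3)d}2+1,
\]
where the last inequality uses $n\leq2r-4$. Thus $g>G(d,n)$. Also $n\geq2$ and $d>n^3$. By Lemma~\ref{lift}, $\Gamma$ lies on an integral surface $S$ of degree at most $n$, which is nondegenerate because $\Gamma$ is. Let $X\to S$ and $X\to Y$ be given by Lemma~\ref{ruling}.

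\emph{Step 5: The secant planes.} A general projection to $\P^3$ maps $S$ and $\Gamma$ birationally onto a surface $S'$ of degree at most $n$ and a curve $\Gamma'$ of degree $d$. An integral curve in the singular locus of $S'$ has degree at most $n(n-1)<d$. So $S'$ is smooth at the generic point of $\Gamma'$, and $X\to S'$ is an isomorphism over that point. Hence $C\to S$ lifts to $X$. The image of $C$ is not in a fiber of $X\to Y$, because $d>s$. So we get a finite map $\varphi\colon C\to Y$, say of degree $k$.

A general fiber $D$ of $\varphi$ consists of $k$ distinct points. Their images in $\P^r$ lie on an integral curve of degree at most $s-1$, hence in an $(s-1)$--plane. Thus $\dim V(-D)\geq r+1-s=c$. Since $P(c,f)$ fails, $k<e\leq2r-2$.

Let $\psi\colon C\to\P^1$ be given by a general pencil in $V$. It has degree $d$, and it separates the points of a general fiber of $\varphi$ because $C\to\Gamma$ is birational. So $(\varphi,\psi)$ is birational onto its image, and the Castelnuovo--Severi inequality \cite[Thm.~3.11.3]{S} gives
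\[
g\leq k\,g(Y)+(k-1)(d-1)\leq2r^2+2rd\leq4rd.
\]
On the other hand, \eqref{degree}, \eqref{highgenus} and $\kappa<4r$ give
\[
g>\frac{d(d-6r)}{4r}>4rd.
\]
This contradiction proves the theorem.
\end{proof}

\section{Miscellany}

A linear series is \emph{$k$--very ample} if every effective divisor of degree $k+1$ imposes independent conditions on it. A general projection to $\P^{2k+1}$ preserves this property, because the $(k+1)$--secant $k$--planes of a curve sweep out a variety of dimension at most $2k+1$. For $k=1$, smooth plane curves do better in every degree. For larger $k$ they have no analogue.

\begin{proposition}
Let $k\geq2$. A $k$--very ample linear series of degree $d\geq256k^3$ has dimension at least $2k+1$.
\end{proposition}

\begin{proof}
Suppose the dimension $r$ is at most $2k$. Three points of a member of the series impose at most $r$ conditions, so $r\geq3$. Put $e:=\lceil(r+2)/2\rceil$. Then $e\leq r$ and $e\leq k+1$. Theorem~\ref{main}, with $f=1$, gives a divisor of degree $e$ that fails to impose independent conditions. So does any divisor of degree $k+1$ containing it.
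\end{proof}

\begin{example}
Let $C$ be a general curve of genus $2a-3$, with $a\geq6$, and let $\ell$ be the series residual to a pencil of degree $a$. Take $e=2a-8$ and $f=a-4$. Then $c=h=2$, the expected dimension is zero, and $\rho(g,1,d-e)=1$. These values are put forward in \cite{U1} as a case where the expected non--emptiness fails. By Theorem~\ref{integral}, however, $V_e^{e-f}(\ell)$ is not empty. What the Gieseker--Petri theorem excludes is that $\ell-D$ be the pencil we started from.

For $a=6$ we are counting quadrisecants to a space curve of degree $10$ and genus $9$. Equation~\eqref{alternating} gives
\[
N_{2,2}(9,2)=252-336+144-18+1=43,
\]
in agreement with Cayley's formula.
\end{example}

\begin{remark}\label{sharp}
For $r\geq3$, let $d(r)$ be the least integer such that the conclusion of Theorem~\ref{main} holds in every degree $d\geq d(r)$. Theorem~\ref{main} and the curves of \cite{ELMS} mentioned in \ref{history} give
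\[
4r-2\leq d(r)\leq32r^3.
\]
The arguments above do not determine $d(r)$.
\end{remark}

\end{document}
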